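# Classification of Lie–Poisson Extensions with Arbitrary Cocycles

Claude

*Autonomous unpublished manuscript*

## Abstract

Thiffeault classified extensions of the canonical bracket under the assumption that every term of the extended bracket is a constant multiple of the canonical one. We remove this assumption for any number of advected scalar fields. The coupling terms may be arbitrary differential operators or, on the whole space, arbitrary continuous bilinear maps. Every such extension is equivalent to a bracket of Moyal type, given explicitly by a finite-dimensional algebra with two products and one nilpotent operator. We determine when two extensions are isomorphic and when an extension splits. For fewer than five fields we list all complex normal forms. With four fields, the four known brackets belong to a list of thirty isolated brackets and thirteen one-parameter families.

## 1. Introduction

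This paper concerns the Lie–Poisson brackets that describe a vorticity field together with several scalars carried by the flow. Reduced magnetohydrodynamics (RMHD) and its compressible version (CRMHD) are standard examples. Their brackets come from Lie algebras of tuples of functions, with

$$[\alpha,\beta]_\lambda=W_\lambda{}^{\mu\nu}\{\alpha_\mu,\beta_\nu\}\tag{1.1}$$

for constants $W$. Thiffeault [1], and Thiffeault and Morrison [2], classified these brackets at low order under constant linear changes of the fields. They showed that the advecting field always splits off as a semidirect summand, and their normal forms contain no free parameters. The constants $W$ define a commutative associative algebra. Through this correspondence the classification of (1.1) is known up to seven fields, by work of Mazzola [3], Poonen [4] and Onda [5].

The form (1.1) is an ansatz, and the last chapter of [1] asks for a classification without it. We give one for advected scalars. The couplings between the fields are unrestricted, and so are the linear transformations that relate two brackets.

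For one field, the possible modifications of the canonical bracket are well understood. Vey [6] found the cocycle that leads to the Moyal bracket. Arveson [7], Fletcher [8], and Tzanakis and Dimakis [9] proved uniqueness theorems for that bracket through a functional equation for its symbol. Continuous deformations were treated by Konstein, Smirnov and Tyutin [10]. We use the functional equation method, but our unknown is a bilinear map, and neither translation invariance nor linearity over a ring of parameters is assumed.

The idea of lifting a finite-dimensional subalgebra and reading off a coefficient algebra comes from the theory of root-graded Lie algebras [11]. Related problems are solved in [12] for two fields on the circle, in [13] for simple local Lie algebras, and in [14] for tensor products.

### 1.1 Overview

Section 2 defines the extensions and states the classification theorem. In Section 3 we use cohomology to find coordinates in which the Hamiltonians of degree at most two act in a standard way. Section 4 derives the bracket in these coordinates and finds the transformations that remain. Section 5 lists the low-order normal forms, and Section 6 discusses the scope of the result. Two algebraic calculations are placed in the appendices.

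## 2. General Extensions

### 2.1 Definition

Let $\Omega\subseteq\mathbb R^{2m}$ have coordinates $z=(x,y)$. Let $\mathfrak g=C^\infty(\Omega)$, with the canonical bracket
$$\{f,g\}=\partial_xf\cdot\partial_yg-\partial_yf\cdot\partial_xg .$$
The case $m=1$ belongs to two-dimensional fluids, and general $m$ to the Vlasov equation. We work over $\mathbb R$. All the arguments also apply to complex-valued fields.

An *extension* $\mathfrak h$ is a Lie bracket on tuples $\alpha=(\alpha_0,\dots,\alpha_n)$ of elements of $\mathfrak g$, of the form

$$
\begin{aligned}
[\alpha,\beta]_0&=\{\alpha_0,\beta_0\},\\
[\alpha,\beta]_\lambda&=\{\alpha_0,\beta_\lambda\}+\{\alpha_\lambda,\beta_0\}+\sum_{\mu,\nu<\lambda}B_\lambda^{\mu\nu}(\alpha_\mu,\beta_\nu),\qquad \lambda\ge1 .
\end{aligned}\tag{2.1}
$$

In other words, the subspaces $\mathfrak h^\lambda=\{\alpha_0=\dots=\alpha_{\lambda-1}=0\}$ are ideals, and each successive quotient is the adjoint module of $\mathfrak g$. We treat two settings together.

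* **(D)** The domain $\Omega$ is open and star-shaped about the origin. The $B_\lambda^{\mu\nu}$ are bidifferential operators with smooth coefficients.
* **(C)** The domain is $\mathbb R^{2m}$. The $B_\lambda^{\mu\nu}$ are bilinear maps, continuous in the $C^\infty$ topology.

An *operator* means a differential operator in (D) and a continuous linear map in (C). Two extensions are *isomorphic* if they are related by a Lie algebra isomorphism $T$ with $(T\alpha)_0=\alpha_0$. The semidirect extensions of [1] are those in which each $B_\lambda^{\mu\nu}$ is a constant multiple of $\{\,,\}$.

### 2.2 Coefficient Algebras

Let $A$ be a vector space with a complete flag $A=A^0\supset A^1\supset\dots\supset A^{n+1}=0$. Suppose it carries a commutative product $ab$ with unit $\mathbf 1\notin A^1$, an antisymmetric product $a\times b$, and a linear map $K$, such that

$$A^1A^\lambda,\quad A\times A^\lambda,\quad KA^\lambda\ \subseteq A^{\lambda+1}.$$

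We write $a_0$ for the component of $a$ along $\mathbf 1$ modulo $A^1$. Put $Da=\mathbf 1\times a$. We assume that $D$ is a derivation of both products and commutes with $K$.

Consider polynomials $\Phi(u)$ whose coefficients are bilinear maps $A\times A\to A$. Let $\partial=d/du$. Let $D_1$ and $D_2$ apply $D$ to the first and second argument, and let $K$ act on values. Set

$$s_1=1-\tfrac12D_2\partial,\qquad s_2=1+\tfrac12D_1\partial .$$

The *symbol* of $A$ is the polynomial solution of

$$\partial^2\Phi=Ks_1^2s_2^2\,\Phi,\qquad \Phi(0)(a,b)=a\times b,\qquad \Phi'(0)(a,b)=ab. \tag{2.2}$$

Integrating twice and iterating gives a unique solution, because $K^{n+1}=0$. Its degree is at most $2n+1$. For a polynomial $Q$ in $\partial,D_1,D_2$ we abbreviate $(Q\Phi)(0)$ to $\langle Q\rangle$.

We call $A$ a *coefficient algebra* if

$$
\begin{aligned}
&\text{(A1)}&&\Phi(u)(Ka,b)=(Ks_1^4\Phi)(u)(a,b),\\
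&\text{(A2)}&&a\times(b\times c)+b\times(c\times a)+c\times(a\times b)=0,\\
&\text{(A3)}&&a\times(bc)=b\,\langle s_2\rangle(a,c)+c\,\langle s_2\rangle(a,b),\\
&\text{(A4)}&&a\,\langle\partial s_1\rangle(b,c)-c\,\langle\partial s_2\rangle(a,b)=\langle\partial^2\rangle\big(b,\langle s_1s_2\rangle(c,a)\big).
\end{aligned}
$$

These are finitely many polynomial equations in the structure constants. An isomorphism of coefficient algebras is a linear bijection that preserves both products and $K$.

We define a bidifferential bracket on $\mathfrak h(A)=C^\infty(\Omega,A)$ by its values on exponentials of linear functions $p,q$:

$$[\mathrm e^pa,\mathrm e^qb]=\mathrm e^{p+q}\,\Phi\big(\{p,q\}-\tfrac12pD_2+\tfrac12qD_1\big)(a,b). \tag{2.3}$$

Let $P^r$ be the bidifferential operator with $P^r(\mathrm e^p,\mathrm e^q)=\{p,q\}^r\mathrm e^{p+q}$. The right side of (2.3) equals $\langle\exp(ps_1+qs_2+\{p,q\}\partial)\rangle(a,b)$. Hence, for homogeneous polynomials $f,g$ of degrees $i,j$,

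$$[fa,gb]=\sum_{r\le i,j}\frac1{r!}P^r(f,g)\,\langle\partial^rs_1^{i-r}s_2^{j-r}\rangle(a,b). \tag{2.4}$$

Finally, for $\varepsilon\in\mathbf 1+A^1$ put
$$M_jb=\langle\partial s_2^{j-1}\rangle(\varepsilon,b),\qquad \tau_j=(M_1\cdots M_j)^{-1},\qquad \tau_0=1 .$$
The $M_j$ are unipotent, so the inverses exist. The *isotope* $A^\varepsilon$ is the coefficient algebra with symbol

$$\Phi^\varepsilon(u)(a,b)=\sum_j\frac{u^j}{j!}\langle\partial^j\rangle(\tau_ja,\tau_jb). \tag{2.5}$$

We prove in Section 4.3 that it exists.

### 2.3 The Classification

**Theorem.** *The following hold for all $n\ge0$ and $m\ge1$, in either setting.*

1. *For every coefficient algebra $A$, the bracket (2.3) is an extension.*
2. *Every extension is carried to some $\mathfrak h(A)$ by a lower-triangular matrix of operators with unit diagonal.*
3. *The extensions $\mathfrak h(A)$ and $\mathfrak h(A')$ are isomorphic if and only if $A'$ is isomorphic to an isotope of $A$.*
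4. *Over $\mathbb C$ there are two normal forms for $n=1$. For $n=2$ there are seven and a one-parameter family. For $n=3$ there are thirty and thirteen one-parameter families, listed in Table 1.*

In particular, the classification does not depend on $m$ or $\Omega$. Moreover, every continuous extension becomes differential, of order at most $2n+1$ in each argument, after a change of variables.

### 2.4 Examples

If $\times$ and $K$ vanish, the axioms say that $A$ is associative, and (2.3) reduces to (1.1).

If $D=0$, then
$$\Phi(u)(a,b)=\cosh(u\sqrt K)\,(a\times b)+\frac{\sinh(u\sqrt K)}{\sqrt K}\,(ab).$$
Here (A4) becomes $a(bc)-(ab)c=K\big(b\times(c\times a)\big)$. These are the Jordan–Lie, or Livernet–Loday, algebras [15], with a nilpotent Planck constant.

If $K=0$, the axioms are those of a Jacobi algebra [16]. The general coefficient algebra combines these last two structures.

## 3. Cohomology and Normal Coordinates

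Let $\mathfrak q\subset\mathfrak g$ be the subalgebra of polynomials of degree at most two. Its homogeneous quadratics form $\mathfrak{sp}=\mathfrak{sp}(2m)$. We write

$$X_f=\{f,\cdot\},\qquad E=z\cdot\partial_z,\qquad L=1-\tfrac12E .$$

Checking on homogeneous polynomials shows that $L$ is a derivation of $\mathfrak g$. Consequently, for any constant matrix $D$,

$$\rho_D(f)=X_f+(Lf)D$$

is a representation of $\mathfrak g$ on tuples. Note that $L$ vanishes on $\mathfrak{sp}$.

### 3.1 Three Cohomology Groups

Let $\mathcal O$ be the space of operators on $\mathfrak g$. An element $f\in\mathfrak q$ acts on it by the commutator with $X_f$.

**Lemma 1.** *We have $H^1(\mathfrak{sp},\mathfrak g)=0$ and $H^2(\mathfrak q,\mathfrak g)=0$. The group $H^1(\mathfrak q,\mathcal O)$ is spanned by the cocycle that sends $f$ to multiplication by $Lf$.*

*Proof.* The quadratic Casimir element of $\mathfrak{sp}$, suitably scaled, acts as $j(j+2m)$ on homogeneous polynomials of degree $j$. It therefore acts on $\mathfrak g$ as $E(E+2m)$.

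Write $\mathfrak g=\mathbb R\oplus\mathfrak m$, where $\mathfrak m$ consists of the functions vanishing at the origin. For $j\ge0$, the operator $E+j$ has the continuous inverse $f\mapsto\int_0^1f(tz)t^{j-1}dt$ on $\mathfrak m$. So the Casimir element is invertible on $\mathfrak m$ and on its continuous dual. Since it always acts as zero on cohomology, these two modules have no cohomology.

Whitehead's lemmas say that $H^1$ and $H^2$ of a semisimple algebra vanish with finite-dimensional coefficients. Thus $H^1(\mathfrak{sp},\mathfrak g)=0$. Likewise the compactly supported distributions have vanishing $H^1$, and their only invariants are the multiples of the delta function.

The translations form an ideal in $\mathfrak q/\mathbb R$. Their cohomology with values in $\mathfrak g$ is the de Rham cohomology of $\Omega$. The Hochschild–Serre spectral sequence [17] therefore gives
$$H^j(\mathfrak q/\mathbb R,\mathfrak g)=H^j(\mathfrak{sp},\mathbb R)=0,\qquad j=1,2 .$$
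The same spectral sequence for the center $\mathbb R\subset\mathfrak q$ then gives $H^2(\mathfrak q,\mathfrak g)=0$.

For the last claim, let $\mathcal O_0$ consist of the operators that commute with translations. In (D) these have constant coefficients, and $\mathcal O_0$ is a direct sum of finite-dimensional $\mathfrak{sp}$-modules. In (C) they are convolutions with compactly supported distributions. In both settings $H^1(\mathfrak{sp},\mathcal O_0)=0$, and the invariants are the scalars.

We also need a Poincaré lemma: if $[\partial_i,S_j]=[\partial_j,S_i]$ for all $i,j$, then $S_i=[\partial_i,T]$ for some $T\in\mathcal O$. In (D), apply the usual lemma to the coefficients. In (C), apply it for each fixed $\varphi$ to the closed form $\sum_i\big(S_i\varphi(\cdot-z)\big)(z)\,dz_i$. This yields the continuous operator
$$(Tf)(z)=\sum_iz_i\int_0^1\big(S_if(\cdot+(1-t)z)\big)(tz)\,dt .$$

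Now let $\theta$ be a 1-cocycle. Then $\theta(1)$ commutes with every $X_f$, so it is a scalar. Subtracting a multiple of the stated cocycle makes $\theta(1)=0$. By the Poincaré lemma, subtracting a coboundary makes $\theta$ vanish on linear functions. What remains is a cocycle from $\mathfrak{sp}$ to $\mathcal O_0$, which is a coboundary. ∎

### 3.2 Removing Coboundaries

A *lift* is a homomorphism $\sigma:\mathfrak q\to\mathfrak h$ with $\sigma(f)_0=f$. Lifts exist, because the obstruction to passing from $\mathfrak h/\mathfrak h^\lambda$ to $\mathfrak h/\mathfrak h^{\lambda+1}$ lies in $H^2(\mathfrak q,\mathfrak g)$.

**Lemma 2.** *Given any lift $\sigma$, there is a lower-triangular change of variables, by operators and with unit diagonal, after which*
$$\operatorname{ad}\sigma(f)=\rho_D(f),\qquad \sigma(f)=f\mathbf 1\qquad(f\in\mathfrak q).$$
*Here $D$ is a constant strictly lower-triangular matrix, and $\mathbf 1$ is a constant vector with $\mathbf 1_0=1$ and $D\mathbf 1=0$.*

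*Proof.* By (2.1), $\operatorname{ad}\sigma(f)$ is a lower-triangular matrix of operators with $X_f$ on the diagonal. Suppose that $\operatorname{ad}\sigma-\rho_D$ has entries only at distance at least $r$ below the diagonal. This holds initially with $D=0$ and $r=1$.

Both $\operatorname{ad}\sigma$ and $\rho_D$ are representations, so the entries at distance exactly $r$ are cocycles in $\mathcal O$. By Lemma 1 they have the form $(Lf)D'+[X_f,T]$. Conjugating by $1+T$ and replacing $D$ by $D+D'$ increases $r$. The process ends when $r>n$, and it preserves the form (2.1).

The element $\sigma(1)$ is annihilated by $\mathfrak{sp}$, so it is a constant $\mathbf 1$. Also $D\mathbf 1=[\sigma(1),\sigma(1)]=0$.

Let $f$ be homogeneous of positive degree. The map $f\mapsto\sigma(f)(0)$ is $\mathfrak{sp}$-invariant, so $\sigma(f)-f\mathbf 1$ vanishes at the origin. By induction on the degree, this difference is annihilated by $\rho_D(\ell)$ for every linear $\ell$. Choose $\ell_\zeta$ with $X_{\ell_\zeta}=\partial_\zeta$. Since $\ell_\zeta(\zeta)=0$, the operator $\rho_D(\ell_\zeta)$ equals $\partial_\zeta$ along the ray through $\zeta$. Hence $\sigma(f)=f\mathbf 1$. ∎

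## 4. Classification of Extensions

We now work in the coordinates of Lemma 2, with $A=\mathbb R^{n+1}$ and its coordinate flag.

### 4.1 The Form of the Bracket

The Jacobi identity says that each $\rho_D(f)$, $f\in\mathfrak q$, is a derivation of the bracket. Quadratic Hamiltonians fix the origin, so the bilinear map
$$\mathcal B(\alpha,\beta)=[\alpha,\beta](0)$$
is $\mathfrak{sp}$-invariant.

In setting (D), $\mathcal B$ depends on finitely many derivatives at the origin. The same is true in (C). Indeed, by the Schwartz kernel theorem its components are compactly supported distributions on $\mathbb R^{2m}\times\mathbb R^{2m}$. Their supports are invariant under $Sp(2m)$, whose only bounded orbit is the origin.

Thus $\mathcal B(\mathrm e^pa,\mathrm e^qb)$ is an invariant polynomial in $p,q$. The symplectic invariants of two vectors are generated by their pairing, so

$$\mathcal B(\mathrm e^pa,\mathrm e^qb)=\Phi(\{p,q\})(a,b)$$

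for a polynomial $\Phi$. The matrix $D=\rho_D(1)$ is a derivation of $\Phi$. Antisymmetry of the bracket gives

$$\Phi(u)(a,b)=-\Phi(-u)(b,a). \tag{4.1}$$

To move away from the origin, introduce

$$(U_\zeta\alpha)(z)=\exp\big(\tfrac12\ell_\zeta(z)D\big)\,\alpha(z+\zeta),$$

the exponential of $\rho_D(\ell_\zeta)$. For $\alpha,\beta$ defined on all of $\mathbb R^{2m}$, the derivation property shows that $[U_{(1-t)\zeta}\alpha,U_{(1-t)\zeta}\beta](t\zeta)$ is independent of $t\in[0,1]$. Therefore

$$[\alpha,\beta](\zeta)=\mathcal B(U_\zeta\alpha,U_\zeta\beta). \tag{4.2}$$

Since $U_\zeta(\mathrm e^pa)=\mathrm e^{p(\zeta)}\exp(p+\tfrac12\ell_\zeta D)a$ and $\{\ell_\zeta,q\}=q(\zeta)$, this is exactly (2.3).

Conversely, start with any polynomial $\Phi$ of which $D$ is a derivation. We have $U_\zeta U_{\zeta'}=\exp(\tfrac12\ell_{\zeta'}(\zeta)D)U_{\zeta+\zeta'}$, so the bracket (4.2) commutes with every $U_\zeta$. It therefore satisfies the Jacobi identity everywhere if it does so at the origin.

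Apply that identity to $\mathrm e^pa,\mathrm e^qb,\mathrm e^rc$. The numbers $u=\{q,r\}$, $v=\{r,p\}$, $w=\{p,q\}$ are independent, even when $m=1$. The Jacobi identity is thus equivalent to

$$J:=\sum_{\rm cyc}\Phi(ws_1-vs_2)\big(a,\Phi(u)(b,c)\big)=0. \tag{4.3}$$

Here $s_1$ and $s_2$ act on the inner $\Phi$, and the sum permutes $(a,b,c)$ and $(u,v,w)$ together.

### 4.2 The Symbol

Define the two products by $\Phi(0)$ and $\Phi'(0)$, and put $\phi(u)=\Phi(u)(\mathbf 1,\cdot)$. The relation $\operatorname{ad}(f\mathbf 1)=\rho_D(f)$ for $f\in\mathfrak q$ gives

$$\phi(u)=D+u+\tfrac16\kappa u^3+O(u^4) \tag{4.4}$$

for some matrix $\kappa$ that commutes with $D$. The triangular form (2.1) says that

$$\Phi(u)(a,b)\equiv u\,a_0b\pmod{A^{\lambda+1}}\qquad\text{for }b\in A^\lambda. \tag{4.5}$$

In particular $\kappa$ is strictly triangular, and we may define

$$K=\kappa\,(1+\tfrac14\kappa D^2)^{-1}. \tag{4.6}$$

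**Lemma 3.** *If (4.3) holds for $a=\mathbf 1$, then $\Phi$ satisfies (2.2) and* (A1).

This is proved in Appendix A. The coefficients of $1$, $u$ and $uw$ in (4.3) are the identities (A2), (A3) and (A4). Hence $A$ is a coefficient algebra, and part 2 of the theorem follows.

For part 1, let $A$ be a coefficient algebra. Uniqueness in (2.2) shows that its symbol satisfies (4.1) and has $D$ as a derivation. The flag conditions give (4.5), and hence the form (2.1). It remains to check the following statement, which is done in Appendix B.

**Lemma 4.** *The symbol of a coefficient algebra satisfies (4.3).*

We record one more fact. With first argument $\mathbf 1$, equation (2.2) reads $\phi''=K(1-\frac12D\partial)^2\phi$. This implies (4.4) and (4.6), so the symbol determines $K$. By (2.4), it also implies that $f\mapsto f\mathbf 1$ is a lift in $\mathfrak h(A)$ with adjoint action $\rho_D$.

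### 4.3 Further Coordinate Transformations

We now prove part 3. Let $T:\mathfrak h(A')\to\mathfrak h(A)$ be an isomorphism, not assumed continuous.

The maps $f\mapsto T(f\mathbf 1')$ and $f\mapsto f\mathbf 1$ are two lifts of $\mathfrak{sp}$. If they agree modulo $\mathfrak h^\lambda$, their difference modulo $\mathfrak h^{\lambda+1}$ is a 1-cocycle. By Lemma 1 it is removed by an automorphism $\exp(\operatorname{ad}\beta)$ with $\beta\in\mathfrak h^\lambda$. This exponential is a finite sum. We may therefore assume that the two lifts agree, so that $T$ commutes with $\mathfrak{sp}$.

The eigenspace of $E(E+2m)$ with eigenvalue $j(j+2m)$ is the kernel of $(E-j)(E+j+2m)$. It consists of the homogeneous polynomials of degree $j$, which form an absolutely irreducible $\mathfrak{sp}$-module. By Schur's lemma,
$$T(fa)=f\,\tau_ja\qquad(\deg f=j)$$
for linear bijections $\tau_j:A'\to A$. Identify $A'$ with $A$ by $\tau_0$, and put $\varepsilon=\tau_1\mathbf 1'$. Then $\varepsilon_0=1$.

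Apply $T$ to $[\ell\mathbf 1',fb]$, with $\ell$ linear and $\deg f=j$. Comparing terms of degree $j-1$ in (2.4) gives $\tau_{j-1}=M_j\tau_j$. Next apply $T$ to $[fa,gb]$, with $f$ and $g$ both of degree $j$. Comparing constant terms shows that the symbol of $A'$ is (2.5).

Conversely, let $\varepsilon\in\mathbf 1+A^1$ be given. Define $\sigma$ by
$$\sigma(1)=\varepsilon^2,\qquad\sigma(\ell)=\ell\varepsilon,\qquad\sigma(f)=f\mathbf 1\quad(f\in\mathfrak{sp}).$$
The relations involving $\mathfrak{sp}$ hold because $\operatorname{ad}(f\mathbf 1)=X_f$. By (2.4) and antisymmetry, $[\ell\varepsilon,\ell'\varepsilon]=\{\ell,\ell'\}\varepsilon^2$. Finally,
$$[\varepsilon^2,\ell\varepsilon]=\ell\big(\varepsilon^2\times\varepsilon+\varepsilon(\varepsilon D\varepsilon)\big),$$
which vanishes by (A3) with $a=b=c=\varepsilon$.

So $\sigma$ is a lift. Lemma 2 and Section 4.2 give a coefficient algebra $A'$ and an isomorphism $T:\mathfrak h(A')\to\mathfrak h(A)$ with $T(f\mathbf 1')=\sigma(f)$. By the preceding calculation, $A'$ is $A^\varepsilon$. This proves part 3.

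### 4.4 Semidirect Sums and the Tensors $W$

**Corollary.** *The extension $\mathfrak h(A)\to\mathfrak g$ splits if and only if $K=0$. It is isomorphic to a bracket (1.1) if and only if $K$ and $\times$ both vanish. Two isomorphic extensions of the form (1.1) are related by a constant matrix.*

*Proof.* If $K=0$, then $f\mapsto f\mathbf 1$ is a splitting. Conversely, normalize a splitting $\sigma$ by Lemma 2. The induction in that proof gives $\sigma(f)=f\mathbf 1$ for all polynomials. Evaluating the bracket of two cubics at the origin gives $\kappa\mathbf 1=0$, hence $K\mathbf 1=0$. Now (A1) gives $K\langle\partial s_1^4\rangle(\mathbf 1,\cdot)=0$. The second factor is unipotent, so $K=0$. This condition means $\deg\Phi\le1$, and so it is preserved by isotopy.

If $K$ and $\times$ vanish, then $A$ is associative and $\Phi^\varepsilon(u)(a,b)=u\,ab\varepsilon^{-2}$. Multiplication by $\varepsilon^2$ identifies $A$ with $A^\varepsilon$. The remaining claims follow from part 3. ∎

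Thus the semidirect normal forms of [1] stay distinct under all linear transformations that fix $\alpha_0$, including nonlocal ones.

## 5. Low-order Extensions

We now prove part 4. As in [1], we allow complex coefficients.

### 5.1 Simplification for $n\le3$

Put $N=A^1$, $k=K\mathbf 1$, and
$$\pi(a,b)=a\times b-aDb+bDa .$$
Then $\pi(\mathbf 1,\cdot)=0$ and $DA\subseteq A^2$. On $N$, both $\times$ and $\pi$ take values in $A^3$ and vanish on $A^3$. Since $K\pi=0$ and $K^2A^2=0$, substitution in (2.2) shows that

$$\Phi(u)(a,b)=a\times b+S(u)(ab),\qquad S(u)=\sum_j\frac{K^ju^{2j+1}}{(2j+1)!}.$$

The map $D$ is automatically a derivation of $\times$, because it is traceless on $N/A^3$, which has dimension at most two. Identity (A2) is then automatic as well. Identity (A3) says that $\pi$ is a derivation in each argument, which here means that it vanishes on $N^2$. Identity (A4) is associativity. Identity (A1) says that $K$ is multiplication by $k$ and that

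$$Dk=0,\qquad\pi(k,b)=-2k\,Db. \tag{5.1}$$

Each $M_j$ is now multiplication by $\varepsilon$. If we identify $A$ with $A^\varepsilon$ through multiplication by $\chi=\varepsilon^2$, isotopy fixes the commutative product and acts by

$$(D,\pi,k)\longmapsto\big(\chi D+\pi(\chi,\cdot),\ \pi,\ \chi^{-2}k\big),\qquad\chi\in\mathbf 1+N. \tag{5.2}$$

We must reduce $(D,\pi,k)$ by (5.2) and by automorphisms of $N$. In all the cases below $k\,Db=0$, so the bracket is

$$[fa,gb]=S(P)(f,g)\,ab+fg\,\pi(a,b)+(Lf)g\,aDb-f(Lg)\,bDa. \tag{5.3}$$

Products and values of $D$ that are not listed are zero.

### 5.2 $n=1$ and $n=2$

Here $\pi=0$. For $n=1$ we have $D=0$ and $k=0$ or $e_1$. The first choice is RMHD, and the second is the extension by Vey's cocycle $P^3$.

For $n=2$ and $N^2=0$, we have $D=0$ or $De_1=e_2$. In each case $k=0$ or $e_2$.

For $e_1^2=e_2$ and $D=0$, we have $k=0$, $e_1$ or $e_2$.

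For $e_1^2=e_2$ and $D\ne0$, the normalization $De_1=e_2$ fixes the scale of $e_1$. Then $k=\lambda e_2$, with $\lambda$ an invariant. The last component of this bracket is
$$[\alpha,\beta]_2=\{\alpha_0,\beta_2\}+\{\alpha_2,\beta_0\}+\{\alpha_1,\beta_1\}+(L\alpha_0)\beta_1-\alpha_1L\beta_0+\tfrac\lambda6P^3(\alpha_0,\beta_0).$$
So a free parameter already appears with three fields. It carries a length scale: dilating space changes it, but no isomorphism in the sense of Section 2.1 does.

### 5.3 $n=3$

There are four algebras $N$ [1, Section 4.6.3]. We number them as in that work.

**Case 1: $N^2=0$.** If $\pi=0$, put $D$ in Jordan form and reduce $k\in\ker D$. This gives rows 1a–1c of Table 1.

Otherwise take $\pi(e_1,e_2)=e_3$. By (5.1), $k$ is a multiple of $e_3$. Isotopy removes the $e_3$ components of $D$, leaving $D=0$ or $De_1=e_2$. A common scaling of $e_1$ and $e_2$ normalizes $k$. This gives rows 1d and 1e.

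**Case 2: $e_1e_2=e_3$.** Nilpotence forces $De_1=\delta_1e_3$ and $De_2=\delta_2e_3$, and we have $\pi(e_1,e_2)=\nu e_3$. The automorphisms scale $e_1$ and $e_2$, exchange them, and add multiples of $e_3$ to them.

If $\nu\ne0$, isotopy removes $D$, and $k$ is a multiple of $e_3$. Only the sign of $\nu$ can be changed. This gives row 2d.

If $\nu=0$, isotopy fixes $D$, and we may take $(\delta_1,\delta_2)=(0,0)$, $(1,0)$ or $(1,1)$. These choices leave two, one and no scalings free, respectively. If $k$ is not a multiple of $e_3$, its $e_3$ component can be removed. Reducing $k\in\ker D$ gives rows 2a–2c.

**Case 3: $e_1^2=e_3$.** Here
$$De_1=\delta_1e_2+\delta_2e_3,\qquad De_2=\delta_3e_3,\qquad \pi(e_1,e_2)=\nu e_3 .$$
The automorphisms are lower-triangular with diagonal $(s,t,s^2)$.

If $\nu\ne0$, isotopy removes $\delta_2$ and $\delta_3$, and $k$ is a multiple of $e_3$. The product $\nu\delta_1$ is invariant. This gives row 3f.

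If $\nu=0$, isotopy fixes $D$, and $D$ is conjugate to one of the maps in rows 3a–3e. The stabilizers of these maps have, respectively:

* $s$ and $t$ free;
* $s=1$;
* $t=s^2$;
* $t=s$, with $e_2$ mapped exactly to $se_2$;
* $s=t=1$.

Reducing $k\in\ker D$ by these groups gives the listed values.

**Case 4: $e_1^2=e_2$, $e_1e_2=e_3$.** Here $\pi=0$, $De_1=\delta_1e_2+\delta_2e_3$ and $De_2=2\delta_1e_3$. If $D=0$, we may take $k$ to be zero or a power of $e_1$ (row 4a).

If $\delta_1=0$ and $\delta_2\ne0$, setting $\delta_2=1$ fixes the scale of $e_1$ up to sign. Then $k$ lies in the span of $e_2$ and $e_3$. When its $e_2$ component is nonzero, isotopy removes the other component (row 4b).

If $\delta_1\neq0$, setting $\delta_1=1$ fixes the scale, and isotopy removes $\delta_2$. By (5.1), $k$ is a multiple of $e_3$ (row 4c).

| Row | Products in $N$ | $\pi(e_1,e_2)$ | $D$ | Possible $k$ |
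|---|---|---|---|---|
| 1a | none | $0$ | $0$ | $0;\ e_3$ |
| 1b | none | $0$ | $e_1\mapsto e_2$ | $0;\ e_2;\ e_3$ |
| 1c | none | $0$ | $e_1\mapsto e_2\mapsto e_3$ | $0;\ e_3$ |
| 1d | none | $e_3$ | $0$ | $0;\ e_3$ |
| 1e | none | $e_3$ | $e_1\mapsto e_2$ | $0;\ e_3$ |
| 2a | $e_1e_2=e_3$ | $0$ | $0$ | $0;\ e_1;\ e_1+e_2;\ e_3$ |
| 2b | $e_1e_2=e_3$ | $0$ | $e_1\mapsto e_3$ | $e_3;\ \lambda e_2$ |
| 2c | $e_1e_2=e_3$ | $0$ | $e_1,e_2\mapsto e_3$ | $\lambda e_3;\ \nu(e_1-e_2)$ |
| 2d | $e_1e_2=e_3$ | $\nu e_3$ | $0$ | $0;\ e_3$ |
| 3a | $e_1^2=e_3$ | $0$ | $0$ | $0;\ e_1;\ e_2;\ e_3$ |
| 3b | $e_1^2=e_3$ | $0$ | $e_1\mapsto e_3$ | $e_2;\ \lambda e_3$ |
| 3c | $e_1^2=e_3$ | $0$ | $e_2\mapsto e_3$ | $0;\ e_1;\ e_3$ |
| 3d | $e_1^2=e_3$ | $0$ | $e_1\mapsto e_2$ | $0;\ e_3;\ e_2+\lambda e_3$ |
| 3e | $e_1^2=e_3$ | $0$ | $e_1\mapsto e_2\mapsto e_3$ | $\lambda e_3$ |
| 3f | $e_1^2=e_3$ | $e_3$ | $e_1\mapsto\lambda e_2$ | $0;\ e_3$ |
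| 4a | $e_1^2=e_2,\ e_1e_2=e_3$ | $0$ | $0$ | $0;\ e_1;\ e_2;\ e_3$ |
| 4b | $e_1^2=e_2,\ e_1e_2=e_3$ | $0$ | $e_1\mapsto e_3$ | $\lambda e_2;\ \nu e_3$ |
| 4c | $e_1^2=e_2,\ e_1e_2=e_3$ | $0$ | $e_1\mapsto e_2,\ e_2\mapsto2e_3$ | $\lambda e_3$ |

**Table 1.** The extensions with four fields, to be inserted in (5.3). The parameter $\lambda\in\mathbb C$ is arbitrary, and $\nu\ne0$ is determined up to sign. There are no other isomorphisms between entries.

The four brackets of [1] are rows 1a, 2a, 3a and 4a with $k=0$. The second is CRMHD and the fourth is the Leibniz extension.

## 6. Conclusions

We have reduced the classification of all extensions (2.1) to finite-dimensional algebra. Beyond the tensor $W$, an extension carries only an antisymmetric product, which gives derivative-free couplings, and an operator $K$, which gives dispersive terms of Moyal type. The operator $K$ is the exact obstruction to a semidirect sum structure.

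The result has limits. It concerns one advecting field and scalar advected fields, so the question in [1] remains open for vector and tensor fields. On a general symplectic manifold it gives the normal form of a differential extension in each Darboux ball, but we have not classified the ways of gluing these. The explicit list stops at four fields, although parts 1–3 hold at every order.

Some hypothesis of advection is needed for any such reduction. Without it, $(0,B(\alpha_1,\beta_1))$ is a Lie bracket on pairs for every antisymmetric operator $B$.

## Appendix A. Proof of the Equation for the Symbol

We prove Lemma 3. Put $a=\mathbf 1$ and $t=-v$ in (4.3), and use (4.1) and $D\mathbf 1=0$. Let the subscripts $0,1,2$ indicate that a matrix acts on the value, the first argument or the second argument of $\Phi$. We find that

$$\phi_0(ws_1+ts_2)=\exp\!\big(-w\partial(1-\tfrac12D_2\partial_t)\big)\phi_2(t)+\exp\!\big(t\partial(1-\tfrac12D_1\partial_w)\big)\phi_1(w) \tag{A.1}$$

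holds when both sides are applied to $\Phi$. By (4.4), the coefficients of $w^3$, $t^3$ and $w^2t$ give

$$
\begin{aligned}
\kappa_0s_1^3&=\kappa_1+\partial^3\big(\tfrac12D_2+\tfrac18D_2^3\kappa_2\big),\\
\kappa_0s_2^3&=\kappa_2-\partial^3\big(\tfrac12D_1+\tfrac18D_1^3\kappa_1\big),\\
\kappa_0s_1^2s_2&=\partial^2\big(1+\tfrac14D_2^2\kappa_2\big)-\tfrac12\partial D_1\kappa_1 .
\end{aligned}\tag{A.2}
$$

The operators $\partial,D_i,\kappa_i$ commute and are nilpotent on polynomials of bounded degree. Also $D_0\Phi=(D_1+D_2)\Phi$.

The system (A.2) is linear in the $\kappa_i$, and its matrix is invertible at $\partial=0$. It therefore has a unique solution in rational functions of $\partial,D_1,D_2$, regular at the origin. On $\Phi$, each $\kappa_i$ acts as the corresponding function. We claim that the solution is

$$\kappa_i=\frac{H_i^2}{1-\frac14H_i^2D_i^2},\qquad H_0=\frac{\partial}{s_1s_2},\quad H_1=s_1^2H_0,\quad H_2=s_2^2H_0, \tag{A.3}$$

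where $D_0=D_1+D_2$.

This is an identity between rational functions, so we may check it after the dominant substitution

$$D_1=\frac{\mu_0^2-\mu_1^2}2,\qquad D_2=\frac{\mu_1^2-\mu_2^2}2,\qquad\partial=\frac4{(\mu_0+\mu_1)(\mu_1+\mu_2)} .$$

Under this substitution,

$$s_1=\frac{\mu_0+\mu_2}{\mu_0+\mu_1},\qquad s_2=\frac{\mu_0+\mu_2}{\mu_1+\mu_2}. \tag{A.4}$$

For $i=0,1,2$ let $(\mu,\nu)$ be $(\mu_0,\mu_2)$, $(\mu_0,\mu_1)$, $(\mu_1,\mu_2)$, respectively. Then $H_i=4/(\mu+\nu)^2$, and (A.3) becomes $\kappa_i=4/\big(\mu\nu(\mu+\nu)^2\big)$. The scalar function

$$\phi_i(t)=\frac{\mu^2}2\exp\frac{2t}{\mu(\mu+\nu)}-\frac{\nu^2}2\exp\frac{-2t}{\nu(\mu+\nu)}$$

has exactly the expansion $D_i+t+\frac16\kappa_it^3+O(t^4)$.

Put $X=2w/(\mu_0+\mu_1)$ and $Y=2t/(\mu_1+\mu_2)$, and define
$$F_0=\tfrac12\mu_0^2\mathrm e^{(X+Y)/\mu_0},\qquad F_1=\tfrac12\mu_1^2\mathrm e^{(Y-X)/\mu_1},\qquad F_2=\tfrac12\mu_2^2\mathrm e^{-(X+Y)/\mu_2}.$$
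For these scalar functions, (A.1) reads
$$F_0-F_2=(F_1-F_2)+(F_0-F_1).$$
So (A.1) holds, and with it (A.2). This proves the claim.

By (4.6) and (A.3), $K_i\Phi=H_i^2\Phi$. For $i=0$ this is (2.2), and for $i=1$ it is (A1). ∎

## Appendix B. Proof of the Jacobi Identity

We prove Lemma 4 by showing that every Taylor coefficient of $J$ is a combination of six of them. Let
$$R=\mathbb R[[K,D_a,D_b,D_c]]$$
act on trilinear maps. Here $K$ acts on values, and $D_a$ applies $D$ to the argument $a$.

Consider $\Psi(t,t')=\Phi(t)\big(a,\Phi(t')(b,c)\big)$. Write $\gamma=\partial_t$ and $\delta=\partial_{t'}$, and put

$$s_1=1-\tfrac12(D_b+D_c)\gamma,\quad s_2=1+\tfrac12D_a\gamma,\quad s_1'=1-\tfrac12D_c\delta,\quad s_2'=1+\tfrac12D_b\delta .$$

By (4.1), identity (A1) also holds in the second argument, with $s_2$ in place of $s_1$. Together with (2.2), this gives the following relations on $\Psi$:

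$$\gamma^2=Ks_1^2s_2^2,\qquad\delta^2=Ks_2^4\,s_1'^2s_2'^2. \tag{B.1}$$

Let $B_a$ be $R[[\gamma,\delta]]$ modulo (B.1). Modulo the maximal ideal of $R$, it is $\mathbb R[\gamma,\delta]/(\gamma^2,\delta^2)$. By Nakayama's lemma for complete rings, it is generated over $R$ by $1,\gamma,\delta,\gamma\delta$.

The first term of $J$ is $\big(\exp(uU+vV+wW)\Psi\big)(0,0)$, where
$$(U,V,W)=(\delta,\,-\gamma s_2',\,\gamma s_1').$$
Define $B_b$ and $B_c$ cyclically, and regard $U,V,W$ as elements of $B=B_a\times B_b\times B_c$. Evaluating the three terms at the origin and adding gives an $R$-linear map on $B$. It sends $U^iV^jW^l$ to $\partial_u^i\partial_v^j\partial_w^lJ(0)$. It therefore suffices to show that

$$C=R[U,V,W]\quad\text{is spanned over $R$ by}\quad1,\ U,\ V,\ W,\ UV,\ UW. \tag{B.2}$$

Indeed, the six corresponding coefficients of $J$ vanish by (A2)–(A4) and cyclic symmetry.

**Twelve homomorphisms.** Adjoin $H$ with $H^2=K$, and put $D=D_a+D_b+D_c$. For each ordering of the letters $a,b,c$, place quantities $\mu_0,\dots,\mu_3$ before, between and after the letters. Start with
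$$\mu_0=H^{-1/2}\big(1+\tfrac12HD\big).$$
Let $\mu^2$ decrease by $2D_a$ on passing $a$, and similarly for $b$ and $c$. Choose each square root in the form $H^{-1/2}(1+O(H))$. Then $\mu_3=H^{-1/2}(1-\frac12HD)$.

To a block $X$ of consecutive letters lying between $\mu$ and $\nu$, assign $\eta_X=2/(\mu+\nu)$. Let $D_X$ be the sum of the $D$'s of its letters. The whole word has $\eta^2=H$.

For adjacent blocks $X,Y$, put $g=\pm\eta_X\eta_Y$, with the plus sign when $X$ comes first. Equation (A.4) gives

$$1-\tfrac12D_Yg=\frac{\eta_X}{\eta_{XY}},\qquad1+\tfrac12D_Xg=\frac{\eta_Y}{\eta_{XY}} . \tag{B.3}$$

Suppose that $b$ and $c$ are adjacent. With the same sign rule, put $\gamma=\pm\eta_a\eta_{bc}$ and $\delta=\pm\eta_b\eta_c$. By (B.3), these satisfy (B.1). They define a homomorphism from $B_a$ to $\mathbb R[[H,D_a,D_b,D_c]]$ under which

$$U=\pm\eta_b\eta_c,\qquad V=\pm\eta_c\eta_a,\qquad W=\pm\eta_a\eta_b. \tag{B.4}$$

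In each expression, the sign is positive when the two letters occur in the order written.

The four orderings with $b,c$ adjacent give distinct homomorphisms, since $(\gamma,\delta)=(\pm H,\pm H)+O(H^2)$. Doing the same for $B_b$ and $B_c$ gives twelve distinct homomorphisms on $B$.

Let $F$ be the fraction field of $\mathbb R[[H,D_a,D_b,D_c]]$. Distinct homomorphisms into a field are linearly independent, and $B$ has twelve generators. Hence $B$ is free of rank twelve, and the homomorphisms identify $B\otimes_RF$ with $F^{12}$. The values (B.4) depend only on the ordering, and there are six orderings. So $C$ has rank at most six.

**Six independent elements.** Modulo the maximal ideal of $R$, we have
$$U=(\delta,\gamma,-\gamma),\qquad V=(-\gamma,\delta,\gamma),\qquad W=(\gamma,-\gamma,\delta),$$
$$UV=(-\gamma\delta,\gamma\delta,0),\qquad UW=(\gamma\delta,0,-\gamma\delta).$$
Together with $1$, these are linearly independent. The six elements of (B.2) therefore span a direct summand $C_0$ of $B$ of rank six. The quotient $C/C_0$ is a torsion submodule of the free module $B/C_0$, so it is zero. This proves (B.2). ∎
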